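\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\su{\mathfrak{su}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Uh}{\widehat{U}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Toda's Algorithm for Continuous Potentials:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Dorfmeister and Sterling proved that Toda's algorithm turns $C^0$ potentials into $C^{1M}$ pseudo-spherical fronts, and that every such front in Chebyshev coordinates is obtained in this way. We give a short proof of both statements which does not use the Birkhoff decomposition theorem. The two Birkhoff factors are constructed as solutions of linear ODEs, and the potential of a front is read off from two of its coordinate curves. One contraction lemma supplies existence in the first direction and uniqueness in the second. The $C^{1M}$ version of Hilbert's Theorem follows without Efimov's Theorem.
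\end{abstract}

\section{Introduction}
Toda's algorithm \cite{T1,T2,DIS} builds surfaces of Gauss curvature $K=-1$ in $\R^3$ out of two functions of one variable. It runs as follows (the notation is made precise in Section \ref{loops}). The two functions are encoded in a potential $\eta=(\eta_+(x),\eta_-(y))$, a pair of matrices depending on a parameter $\lambda$. One first integrates
\begin{equation}\label{ode}
\partial_xU_+=U_+\eta_+,\qquad \partial_yU_-=U_-\eta_-,\qquad U_+(0)=U_-(0)=I.
\end{equation}
Next one factors
\begin{equation}\label{birk}
U_-(y)^{-1}U_+(x)=L_+(x,y)\,L_-(x,y)^{-1},
\end{equation}
where $L_\pm$ is a power series in $\lambda^{\pm1}$, and forms the frame $\Uh=U_+L_-=U_-L_+$. For $\lambda>0$ the surface is given by Sym's formula, and its normal by conjugating a fixed vector $e_3$:
\begin{equation}\label{sym}
f=\lambda\,\Uh_\lambda\Uh^{-1},\qquad N=\Uh e_3\Uh^{-1}.
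\end{equation}
We write $f_\eta$ and $N_\eta$ for these maps at $\lambda=1$.

Throughout, $D=J_+\times J_-$ is a product of open intervals containing $0$, bounded or not. A $C^1$ map $g$ on $D$ is $C^{1M}$ if $g_{xy}$ and $g_{yx}$ exist, are continuous and coincide. It is regular where $g_x$ and $g_y$ are independent, weakly regular if neither of them ever vanishes, and Chebyshev if both are unit vectors. A weakly regular $C^{1M}$ map $N:D\to\mathbb S^2$ is weakly harmonic if $N_{xy}$ is everywhere a multiple of $N$. A \emph{ps-front} is a weakly regular $C^{1M}$ map $f:D\to\R^3$ which satisfies the Lelieuvre equations
\begin{equation}\label{lel}
f_x=N\times N_x,\qquad f_y=-N\times N_y
\end{equation}
for some weakly harmonic $N$, called its normal.

The main theorem of Dorfmeister and Sterling \cite[Theorems 2.20 and 3.4]{DS} has two halves.
\begin{enumerate}
\item If $\eta$ is $C^0$, then (\ref{sym}) is an asymptotically parametrized ps-front with $K=-1$ for every $\lambda>0$, and $f_\eta$ is Chebyshev.
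\item Up to a rigid motion, every Chebyshev ps-front is $f_\eta$ for some $C^0$ potential $\eta$.
\end{enumerate}
Their proof of the first half rests on the theorem that the Birkhoff decomposition is global and analytic \cite{B1}. They extract the differentiability of $\Uh^{-1}d\Uh$ from expansions in $\lambda$, and then derive the sine-Gordon equation. For the second half they lift $N$ to a frame on $D$, gauge it, compare it with several other frames, insert the parameter $\lambda$, and apply the Birkhoff theorem twice more.

Our goal is to prove both halves using only the contraction principle, linear ODEs, Cauchy's formula and Liouville's theorem. For the first half we solve the sine-Gordon equation at the outset, as a first order system in which the data are never differentiated. The factors in (\ref{birk}) are then the solutions of a linear ODE in $x$ and of one in $y$. Thus the existence and differentiability of the factorization, for the loops that occur in the algorithm, become part of the conclusion. For the second half we construct no frame on $D$ from the given front. Every ps-front satisfies $f_{xy}=f_x\times f_y$, so it is determined by two coordinate curves, and it is enough to find a potential which reproduces these curves.

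Most of the ingredients have antecedents in the smooth theory. The representation goes back to Krichever \cite{Kr}. The closest earlier arguments are those of Toda \cite[Theorem 6]{T2}, who also starts from the Goursat problem for the sine-Gordon equation, and of Dorfmeister, Ivey and Sterling \cite[Section 2.6]{DIS}, who obtain the converse from uniqueness for that problem. The fact that a linear ODE preserves one-sided expansions in $\lambda$ is used along the axes in \cite[Section 2.4]{DIS}. Both papers construct surfaces from differentiable potentials and invoke the Birkhoff theorem, as do the later accounts \cite{BS,B2}. For discrete surfaces Kobayashi \cite{Ko} gives a direct algorithm for the factorization. Lemma \ref{goursat} is Picard's method with Bielecki's weight \cite{Bie}. See \cite{BMS} for first order systems of this form in surface theory, and \cite{BJ} for the characteristic problem for rough wave maps. The matrices $V_\pm$ of Section \ref{converse} are parallel frames along curves, in the spirit of Bishop \cite{Bis}.

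The paper is arranged as follows. Section \ref{forward} proves the first half (Theorem \ref{mainone}) and Section \ref{converse} the second (Theorem \ref{maintwo}), together with the uniqueness of $\eta$. In Section \ref{hilbert} we deduce the $C^{1M}$ Hilbert Theorem of \cite{DS} by Holmgren's classical argument \cite{H}. The results of \cite{DS} on changes of coordinates are not needed and are not revisited.

\section{From $C^0$ Potentials to $C^{1M}$ PS-Fronts}\label{forward}
\subsection{The Goursat Problem}
\begin{lem}\label{goursat}
Let $\Phi,\Psi:D\times\R^d\times\R^d\to\R^d$ be continuous, and uniformly Lipschitz in the last two arguments. Let $u_0:J_+\to\R^d$ and $v_0:J_-\to\R^d$ be continuous. Then exactly one pair of continuous maps $u,v:D\to\R^d$ satisfies
\[
u_y=\Phi(x,y,u,v),\quad v_x=\Psi(x,y,u,v),\quad u(x,0)=u_0(x),\quad v(0,y)=v_0(y).
\]
\end{lem}
\begin{proof}
The solutions are the fixed points of
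\[
(u,v)\longmapsto\Big(u_0(x)+\int_0^y\Phi\,dt,\ \ v_0(y)+\int_0^x\Psi\,ds\Big),
\]
where the integrands are evaluated at $(x,t)$ and $(s,y)$ respectively. Let $M>0$ be a Lipschitz constant of $\Phi$ and $\Psi$ for the norm $|u|+|v|$. On a compact rectangle $R$ with $0\in R\subset D$, give the continuous pairs the complete norm
\[
\max_R\;e^{-4M(|x|+|y|)}\big(|u|+|v|\big).
\]
If $(u,v)$ changes by $\delta$ in this norm, each integral changes by at most $\frac{\delta}{4}e^{4M(|x|+|y|)}$. So the map is a contraction and has a unique fixed point on $R$. Now exhaust $D$ by such rectangles.
\end{proof}

\subsection{The Lelieuvre Equations}
As in \cite{DS}, the fundamental forms of a $C^{1M}$ map $f$ with $C^1$ unit normal $N$ have the coefficients
\begin{gather*}
E=\ip{f_x}{f_x},\qquad F=\ip{f_x}{f_y},\qquad G=\ip{f_y}{f_y},\\
\ell=-\ip{f_x}{N_x},\qquad m=\ip{f_{xy}}{N},\qquad n=-\ip{f_y}{N_y}.
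\end{gather*}
The map is asymptotic if $\ell=n=0$, and $K=(\ell n-m^2)/(EG-F^2)$ at regular points.

\begin{lem}\label{front}
Let $f:D\to\R^3$ and $N:D\to\mathbb S^2$ be $C^{1M}$ maps satisfying (\ref{lel}). Then
\begin{align}
N_x&=f_x\times N, & N_y&=-f_y\times N,\label{dN}\\
f_{xy}&=f_x\times f_y, & N_{xy}&=\ip{f_x}{f_y}\,N.\label{mixed}
\end{align}
Moreover $f$ is asymptotic, and $K=-1$ at its regular points.
\end{lem}
\begin{proof}
The map $X\mapsto N\times X$ is a quarter turn of the plane $N^\perp$, which contains $N_x$ and $N_y$. This gives (\ref{dN}) and $\ell=n=0$, as well as $f_x\times f_y=N_y\times N_x$ and $\ip{f_x}{f_y}=-\ip{N_x}{N_y}=\ip{N_{xy}}{N}$. Differentiating (\ref{lel}) yields
\[
f_{xy}=f_x\times f_y+N\times N_{xy},\qquad f_{yx}=f_x\times f_y-N\times N_{xy}.
\]
Hence $N\times N_{xy}=0$, and (\ref{mixed}) follows. Finally $m^2=|f_x\times f_y|^2=EG-F^2$.
\end{proof}

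\subsection{Loops and Potentials}\label{loops}
Identify $\R^3$ with $\su(2)$ so that $\ip XY=-2\operatorname{tr}XY$ and $X\times Y=[X,Y]$. Conjugation by an element of $SU(2)$ is then a rotation. Put
\[
e_3=\frac i2\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
e(\theta)=\frac i2\begin{pmatrix}0&e^{i\theta}\\e^{-i\theta}&0\end{pmatrix}.
\]
The $e(\theta)$ are the unit vectors perpendicular to $e_3$, and
\begin{equation}\label{brackets}
\begin{gathered}
\ip{e(\theta)}{e(\psi)}=\cos(\psi-\theta),\qquad [e(\theta),e(\psi)]=\sin(\psi-\theta)\,e_3,\\
[e_3,e(\theta)]=e'(\theta).
\end{gathered}
\end{equation}
A \emph{$C^0$ potential} is a pair
\[
\eta_+(x)=\lambda\,e(-\alpha(x)),\qquad \eta_-(y)=-\lambda^{-1}e(\beta(y))
\]
with continuous $\alpha:J_+\to\R$ and $\beta:J_-\to\R$.

Let $\Lambda$ be the group of holomorphic maps $g:\C^*\to SL(2,\C)$ which take values in $SU(2)$ for real $\lambda$ and are twisted, meaning $g(-\lambda)=e_3g(\lambda)e_3^{-1}$. Let $\Lambda^+$ consist of those which extend holomorphically to $0$, and $\Lambda^-_*$ of those which extend holomorphically to $\infty$ with value $I$. In (\ref{birk}) one requires $L_+\in\Lambda^+$ and $L_-\in\Lambda^-_*$. There is at most one such factorization. Indeed, if $L_+L_-^{-1}=M_+M_-^{-1}$, then $M_+^{-1}L_+=M_-^{-1}L_-$ is entire and tends to $I$ at $\infty$, so it equals $I$ by Liouville's theorem.

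All our loops come from linear ODEs. Let
\[
X(s)=\lambda^{-1}X_{-1}(s)+X_0(s)+\lambda X_1(s)
\]
have continuous coefficients $X_0\in\R e_3$ and $X_{\pm1}\in e_3^\perp$. The solution of $L'=LX$, $L(0)=I$, is the Picard series
\begin{equation}\label{picard}
L=\sum_{k\ge0}C_k,\qquad C_0=I,\qquad C_{k+1}(s)=\int_0^sC_kX\,dt.
\end{equation}
If $\|X\|\le c$ between $0$ and $s$, in the operator norm, then $\|C_k(s)\|\le(c|s|)^k/k!$. So $L$ is continuous in $(s,\lambda)$, and it is holomorphic in $\lambda$ wherever $X$ is, the points $0$ and $\infty$ included. Since $X$ is trace free, twisted, and in $\su(2)$ for real $\lambda$, we have $L(s)\in\Lambda$. Furthermore
\begin{equation}\label{onesided}
L(s)\in\Lambda^+\ \text{ if }X_{-1}\equiv0,\qquad L(s)\in\Lambda^-_*\ \text{ if }X_0\equiv X_1\equiv0.
\end{equation}

\subsection{Potential to Angle}
Fix a $C^0$ potential. By Lemma \ref{goursat} there are continuous $r,\phi:D\to\R$ with
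\begin{equation}\label{sg}
r_y=-\sin(\phi+\alpha),\qquad \phi_x=-r,\qquad r(x,0)=0,\qquad \phi(0,y)=\beta(y).
\end{equation}
Set $\omega=\phi+\alpha$. Integrating (\ref{sg}) gives the sine-Gordon equation in the form
\begin{equation}\label{sgint}
\omega(x,y)=\alpha(x)+\beta(y)+\int_0^x\!\!\int_0^y\sin\omega\,dt\,ds.
\end{equation}
In particular $\omega-\alpha-\beta$ is $C^{1M}$, and $\omega_{xy}=\sin\omega$ as distributions. Define
\[
P=r\,e_3+\lambda\,e(-\alpha),\qquad Q=-\lambda^{-1}e(\phi).
\]
Then $P(x,0)=\eta_+(x)$ and $Q(0,y)=\eta_-(y)$. The derivatives $P_y$ and $Q_x$ exist and are continuous, and (\ref{sg}) and (\ref{brackets}) give
\begin{equation}\label{flat}
P_y-Q_x=-\sin\omega\;e_3-\lambda^{-1}r\,e'(\phi)=[P,Q].
\end{equation}

\subsection{Angle to Frame}
\begin{thm}\label{frame}
The factorization (\ref{birk}) exists at every point of $D$. The frame $\Uh$ is $C^{1M}$, the maps $\Uh,\Uh_x,\Uh_y,\Uh_{xy}$ are continuous on $D\times\C^*$, and
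\[
\Uh_x=\Uh P,\qquad \Uh_y=\Uh Q,\qquad \Uh(x,0)=U_+(x),\qquad \Uh(0,y)=U_-(y).
\]
\end{thm}
\begin{proof}
Define $L_-$ by
\[
\partial_yL_-=L_-Q,\qquad L_-(x,0)=I.
\]
It lies in $\Lambda^-_*$ by (\ref{onesided}). Let $c$ bound $\|Q\|$ and $\|Q_x\|$ for $(x,y)$ in a compact rectangle containing $0$ and $\lambda$ in a compact subset of $\C^*$. By induction, the terms of the series (\ref{picard}) for $L_-$ satisfy $\|\partial_xC_k\|\le k(c|y|)^k/k!$ there. So $\partial_xL_-$ exists and is continuous on $D\times\C^*$. Differentiating $L_-=I+\int_0^yL_-Q\,dt$ in either order now shows that both mixed partials of $L_-$ equal the continuous function $(L_-Q)_x$.

Therefore $U:=U_+L_-$ has the stated regularity. It satisfies $U_y=UQ$ and $U(x,0)=U_+(x)$, and also $U(0,y)=U_-(y)$ because $Q(0,y)=\eta_-(y)$. The matrix $W=U_x-UP$ vanishes for $y=0$ because $P(x,0)=\eta_+(x)$, and by (\ref{flat})
\[
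W_y=(UQ)_x-UQP-UP_y=WQ+U\big([P,Q]+Q_x-P_y\big)=WQ.
\]
Hence $W=0$. It follows that $L_+:=U_-^{-1}U$ solves
\[
\partial_xL_+=L_+P,\qquad L_+(0,y)=I,
\]
so $L_+\in\Lambda^+$ by (\ref{onesided}). The identity $U_+L_-=U=U_-L_+$ is (\ref{birk}), and $\Uh=U$ since the factorization is unique.
\end{proof}

\subsection{Frame to Front}
We can now prove the first half of the theorem. Our $\phi$ is the function called $\widehat\phi$ in \cite{DS}.
\begin{thm}\label{mainone}
Let $\eta$ be a $C^0$ potential, let $\lambda>0$, and define $f$ and $N$ by (\ref{sym}). With $\omega=\phi+\alpha$ the following hold.
\begin{enumerate}[label={\rm\alph*)}]
\item $f$ is $C^{1M}$, with $E=\lambda^2$, $F=\cos\omega$ and $G=\lambda^{-2}$. Thus $f$ is weakly regular, and it is Chebyshev for $\lambda=1$.
\item $\ell=n=0$ and $m=\sin\omega$. Thus $f$ is asymptotic. It is regular exactly where $\sin\omega\neq0$, and there $K=-1$.
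\item $f_x=N\times N_x$ and $f_y=-N\times N_y$. Thus $N$ is weakly regular.
\item $N$ is $C^{1M}$ and weakly harmonic, with $N_{xy}=N_{yx}=\cos\omega\;N$.
\end{enumerate}
\end{thm}
\begin{proof}
Write $\Uh_\lambda$ as a Cauchy integral of $\Uh$ over a small circle about $\lambda$. Theorem \ref{frame} allows us to differentiate under the integral sign. So $\Uh_\lambda$ is $C^{1M}$, and $\partial_\lambda$ commutes with $\partial_x$ and $\partial_y$ on $\Uh$. Since $\det\Uh=1$, the entries of $f$ and $N$ are polynomials in those of $\Uh$ and $\Uh_\lambda$. They are therefore $C^{1M}$ by the product rule. From $\Uh_x=\Uh P$ and $\Uh_y=\Uh Q$ we get
\begin{equation}\label{df}
\begin{aligned}
f_x&=\Uh(\lambda P_\lambda)\Uh^{-1}=\lambda\,\Uh e(-\alpha)\Uh^{-1},\\
f_y&=\Uh(\lambda Q_\lambda)\Uh^{-1}=\lambda^{-1}\Uh e(\phi)\Uh^{-1}.
\end{aligned}
\end{equation}
By (\ref{brackets}) this proves a), and it shows that $f_x,f_y\perp N$ and $f_x\times f_y=\sin\omega\;N$. Likewise
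\[
N_x=\Uh[P,e_3]\Uh^{-1}=f_x\times N,\qquad N_y=\Uh[Q,e_3]\Uh^{-1}=-f_y\times N.
\]
Taking cross products with $N$ gives c). Now b) and d) follow from Lemma \ref{front}.
\end{proof}

\section{From $C^{1M}$ PS-Fronts Back to $C^0$ Potentials}\label{converse}
\subsection{Two Curves Determine the Front}
\begin{lem}\label{unique}
Two Chebyshev ps-fronts on $D$ which agree on both coordinate axes are equal.
\end{lem}
\begin{proof}
Let $\bar u$ be the point of the closed unit ball nearest to $u\in\R^3$. The map $(u,v)\mapsto\bar u\times\bar v$ is Lipschitz. For either front, (\ref{mixed}) shows that the unit vectors $u=f_x$ and $v=f_y$ satisfy
\[
u_y=v_x=\bar u\times\bar v.
\]
The data $u(x,0)$ and $v(0,y)$ are the same for both. By Lemma \ref{goursat} the two fronts have the same first derivatives, and they agree at the origin.
\end{proof}

\subsection{Reading Off the Potential}
Call a ps-front \emph{normalized} if $f(0,0)=0$ and $N(0,0)=e_3$. Any ps-front can be normalized by an orientation preserving rigid motion. Every $f_\eta$ is normalized, since $\Uh(0,0)=I$ for all $\lambda$, so this normalization is implicit in \cite[Theorem 3.4]{DS}.

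\begin{thm}\label{maintwo}
Let $f$ be a normalized Chebyshev ps-front on $D$ with normal $N$. Then $f=f_\eta$ for exactly one $C^0$ potential $\eta$, and $N=N_\eta$.
\end{thm}
\begin{proof}
Define $V_\pm:J_\pm\to SU(2)$ by the linear ODEs
\begin{equation}\label{V}
V_+'=f_x(x,0)\,V_+,\qquad V_-'=-f_y(0,y)\,V_-,\qquad V_\pm(0)=I.
\end{equation}
By (\ref{dN}) we have $N_x=[f_x,N]$ and $N_y=-[f_y,N]$. Hence $V_+^{-1}N(x,0)V_+$ and $V_-^{-1}N(0,y)V_-$ have derivative zero, and both equal $e_3$. As $f_x$ and $f_y$ are continuous unit vectors perpendicular to $N$, there are continuous functions $\alpha$ and $\beta$ with
\[
V_+^{-1}f_x(x,0)V_+=e(-\alpha(x)),\qquad V_-^{-1}f_y(0,y)V_-=e(\beta(y)).
\]
Let $\eta$ be the potential they define. Then (\ref{V}) reads $V_+'=V_+e(-\alpha)$ and $V_-'=-V_-e(\beta)$, which is (\ref{ode}) at $\lambda=1$. So $V_\pm=U_\pm|_{\lambda=1}$, and Theorem \ref{frame} and (\ref{df}) give
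\begin{align*}
(f_\eta)_x(x,0)&=V_+e(-\alpha)V_+^{-1}=f_x(x,0),\\
(f_\eta)_y(0,y)&=V_-e(\beta)V_-^{-1}=f_y(0,y).
\end{align*}
Thus $f$ and $f_\eta$ agree on both axes. By Theorem \ref{mainone}, $f_\eta$ is a Chebyshev ps-front, so $f=f_\eta$ by Lemma \ref{unique}. The normals agree because both solve the linear equations (\ref{dN}) with the same value at the origin.

Finally, for any potential $\eta$ with $f=f_\eta$, equations (\ref{ode}) and (\ref{df}) show that $U_\pm|_{\lambda=1}$ solve (\ref{V}). So $\eta_\pm=\lambda^{\pm1}V_\pm^{-1}V_\pm'$ is determined by $f$.
\end{proof}

\begin{rem}
The proof of the converse in \cite{DS} also takes $D$ to be a product of intervals. Simple connectivity alone would not suffice. To see this, let $f^1$ and $f^2$ be the fronts on $\R^2$ with $\beta=\pi/2$ and with $\alpha=0$ and $\alpha=\max(x-1,0)$ respectively. They are distinct, and they agree for $x<1$. By Lemma \ref{unique}, with the origin moved to $(0,2)$, they differ somewhere on the line $y=2$. On the plane slit along $[1,\infty)\times\{1\}$, put $f=f^1$ for $y\le1$ and $f=f^2$ for $y>1$. This is a Chebyshev ps-front which agrees with $f^1$ on both axes but not everywhere. By Lemma \ref{unique} it has no extension to a Chebyshev ps-front on $\R^2$, so it comes from no potential.
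\end{rem}

\section{Hilbert's Theorem for $C^{1M}$ PS-Fronts}\label{hilbert}
The following result is \cite[Theorem 5.3]{DS}. It is proved there by passing to a global $C^2$ parametrization and applying Efimov's Theorem. One can use Holmgren's argument \cite{H} instead, since it needs only the integrated equation (\ref{sgint}).

\begin{thm}
If a Chebyshev ps-front on $D$ is regular everywhere, then its induced metric is incomplete.
\end{thm}
\begin{proof}
Suppose the metric is complete. Coordinate lines have unit speed, so a finite endpoint of $J_+$ or $J_-$ would give a curve of finite length leaving every compact set. Hence $D=\R^2$. By Theorems \ref{maintwo} and \ref{mainone} and by (\ref{sgint}), there is a continuous $\omega$ on $\R^2$ such that $\sin\omega$ never vanishes and
\begin{equation}\label{rect}
\omega(x',y')-\omega(x,y')=\omega(x',y)-\omega(x,y)+\int_x^{x'}\!\!\int_y^{y'}\sin\omega\,dt\,ds
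\end{equation}
for all $x,x',y,y'$. This identity is preserved by $\omega\mapsto\pm\omega+2\pi k$, $k\in\mathbb Z$, so we may assume $0<\omega<\pi$. It shows that $\omega$ is nonconstant on some horizontal line. It is also preserved by translations and by $(x,y)\mapsto(-x,-y)$, so we may assume $\omega(a,0)<\omega(b,0)$ for some $a<b$.

By continuity there are $\varepsilon>0$ and an interval $J\subset(a,b)$ of length $|J|>0$ with
\[
\omega(a,0)+\varepsilon\le\omega(x,0)\le\omega(b,0)-\varepsilon\qquad(x\in J).
\]
For $x\in J$ and $y\ge0$, equation (\ref{rect}) and $\sin\omega>0$ give
\[
\varepsilon<\omega(a,y)+\varepsilon\le\omega(x,y)\le\omega(b,y)-\varepsilon<\pi-\varepsilon.
\]
Applying (\ref{rect}) once more, we find $\pi>\omega(b,y)-\omega(a,y)\ge|J|\,y\sin\varepsilon$ for all $y\ge0$. This fails for large $y$.
\end{proof}

\end{document}
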